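\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Locally self-avoiding eulerian tours\\ at the asymptotically optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"aggkvist asked for the least minimum degree that forces an eulerian graph to have an eulerian tour in which any $\ell$ consecutive edges form a path. Le proved that such a degree exists. We show that minimum degree $d=(1+o(1))\ell$ is enough whenever the maximum degree is at most $\exp(d^{1/40})$. This is asymptotically best possible, and it covers all regular eulerian graphs, whatever their order or edge-connectivity. It follows that these graphs decompose into paths of arbitrary prescribed lengths up to $(1-o(1))d$. We also extend Le's theorem to digraphs, with no bound on the maximum degree.
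\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Multigraphs and digraphs may have parallel edges but no loops, and eulerian ones are connected by definition. A \emph{segment} of a closed trail is a walk formed by cyclically consecutive edges of the trail. Following Le \cite{Le}, we call an eulerian tour \emph{$\ell$-step self-avoiding} if all its segments with at most $\ell$ edges are paths.

The next statement was conjectured by H\"aggkvist \cite{H} and by Kriesell. It was proved for 4-edge-connected graphs by Bensmail, Harutyunyan, Le and Thomass\'e \cite{BHLT}, and in general by Le.

\begin{theorem}[\cite{Le}]\label{thm:le}
For each $\ell$ there is $d_\ell$ such that all eulerian graphs of minimum degree at least $d_\ell$ have an $\ell$-step self-avoiding eulerian tour.
\end{theorem}

H\"aggkvist further asked for the least possible $d_\ell$, for which \cite{Le} gives no estimate. Oksimets showed that $d_3=6$ (see \cite{Le}). Since $K_{d+1}$ has no path of length $d+1$, one cannot hope for less than $(1-o(1))\ell$. Complete graphs come close to this limit: for even $d$, the graph $K_{d+1}$ has a $(d-4)$-step self-avoiding eulerian tour \cite{O}. Our main result says that a very wide class of graphs does asymptotically as well.

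\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that the following holds for $d\ge d_0$. Every eulerian graph whose degrees lie between $d$ and $\exp(d^{1/40})$ has a $\lfloor(1-\eps)d\rfloor$-step self-avoiding eulerian tour.
\end{theorem}

Thus the answer to H\"aggkvist's question is $(1+o(1))\ell$ for these graphs, and in particular for regular graphs. We expect the upper bound on the degrees to be unnecessary, but we have not been able to remove it. Without that bound, one of our lemmas still gives a short proof of a stronger form of Theorem \ref{thm:le}, in which an eulerian orientation is prescribed.

\begin{theorem}\label{thm:digraph}
Every eulerian digraph without parallel arcs and of minimum outdegree at least $\ell^2100^\ell$ has an $\ell$-step self-avoiding directed eulerian tour.
\end{theorem}

Theorem \ref{thm:main} has a consequence for path-decompositions. Motivated by a problem of Kotzig, Montgomery, M\"uyesser, Pokrovskiy and Sudakov \cite{MMPS} proved that all but $o(nd)$ edges of a $d$-regular graph on $n$ vertices can be decomposed into paths of length $(1-o(1))d$. For eulerian graphs, cutting up our tour leaves no edge over and allows any lengths.

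\begin{corollary}
Let $G$ be as in Theorem \ref{thm:main}, and let $\ell_1,\dots,\ell_t\le(1-\eps)d$ be positive integers with sum $|E(G)|$. Then $G$ decomposes into paths of lengths $\ell_1,\dots,\ell_t$.
\end{corollary}

Our principal tool is a decomposition into long paths with prescribed endpoints. For a set $S$ of vertices, let $\vol(S)$ be the sum of their degrees and $\partial(S)$ the number of edges leaving $S$. For a function $b$ on the vertices, put $b(S)=\sum_{v\in S}b(v)$.

\begin{theorem}\label{thm:paths}
Let $\eps>0$ and let $D$ be sufficiently large. Let $H$ be a graph whose degrees lie between $D/4$ and $\exp(D^{1/30})$. Suppose that each vertex $v$ is given a positive integer $b(v)\equiv d_H(v)\pmod 2$, and that
\begin{equation}\label{eq:demand}
D\,b(S)\le \vol(S)+6\,\partial(S)\qquad\text{for all }S\subseteq V(H).
\end{equation}
Then $H$ decomposes into paths of length at least $(1-\eps)D$, exactly $b(v)$ of which end at $v$, for every $v$.
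\end{theorem}

Section \ref{sec:pre} collects the known results that we need. In Section \ref{sec:main} we prove Theorem \ref{thm:digraph} and deduce Theorem \ref{thm:main} from Theorem \ref{thm:paths}, whose proof occupies Section \ref{sec:paths}.

\section{Preliminaries}\label{sec:pre}

We write $e(S)$ for the number of edges inside $S$, and we add a subscript to $e$, $\vol$ and $\partial$ to name the graph. A \emph{collection} $\PP$ is a set of edge-disjoint paths of positive length, and $d_\PP(v)$ is the number of them that end at $v$. Asymptotic estimates are uniform over all graphs, vertices and sets concerned. Chernoff's bound, the symmetric local lemma and Cheeger's inequality are used without reference.

We begin with two standard facts; the second is a form of Fleischner's splitting lemma. To \emph{split off} edges $uv$ and $vw$ is to replace them by an edge $uw$.

\begin{proposition}\label{prop:basic}
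Let $G$ be an eulerian multigraph.
\begin{enumerate}[label=(\alph*)]
\item If the edges at each vertex are partitioned into groups, then $G$ has an eulerian orientation in which the numbers of incoming and outgoing edges in each group differ by at most one.
\item If $e,f_1,f_2$ are distinct edges at $v$, then $e$ can be split off with $f_1$ or with $f_2$ without disconnecting $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), pair the edges at each vertex, within groups as far as possible, and orient along the resulting closed trails. For (b), cut an eulerian tour at its visits to $v$. Some $f_j$ lies in a different part from $e$, and reordering and reversing parts makes $e$ and $f_j$ consecutive.
\end{proof}

The next three results concern paths, trees and tours. The second is obtained by applying the theorem of Singh and Lau to the average of $k$ edge-disjoint spanning trees.

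\begin{proposition}[Lov\'asz \cite{L}]\label{prop:lovasz}
A graph on $n$ vertices decomposes into at most $n/2$ paths and cycles.
\end{proposition}

\begin{proposition}[\cite{SL}]\label{prop:tree}
A $2k$-edge-connected graph $G$ has a spanning tree $T$ with $d_T(v)\le d_G(v)/k+2$ for all $v$.
\end{proposition}

\begin{proposition}[Jackson \cite{J}, Theorem 6.3]\label{prop:jackson}
Suppose that at each vertex $v$ of an eulerian multigraph some pairs of edges are forbidden, each edge being in at most $\max(0,d(v)/2-2)$ such pairs. Then some eulerian tour passes through no forbidden pair.
\end{proposition}

Now let $\Gamma$ be a digraph with $d^+(v)=d^-(v)$ for all $v$. A \emph{transition system} $\sigma$ consists of a bijection, at each vertex, from the incoming to the outgoing arcs. It decomposes $\Gamma$ into closed trails. An \emph{atomic event} $A$ is a conjunction of $|A|$ conditions $\sigma(e)=e'$, and it \emph{involves} the arcs appearing in them. The following is the lopsided local lemma for independent random permutations \cite{ES,HS}, applied with weights $x_A=\Pr(A)\exp(4\theta|A|)$.

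\begin{proposition}\label{prop:lll}
Let $\sigma$ be uniformly random and $0<\theta\le1/2$. Suppose that a family of atomic events satisfies $\sum_{A\text{ involves }e}\Pr(A)\exp(4\theta|A|)\le\theta$ for every arc $e$. Then some transition system avoids all of them.
\end{proposition}

The \emph{weight} of a directed walk is the product of $1/d^+(v)$ over its inner vertices. Fix an arc $e$. The total weight of a set of walks with $t$ arcs, the $j$th of which is $e$, is the probability of obtaining one of them when $e$ is extended by $j-1$ random arcs backwards and $t-j$ random arcs forwards.

We finish with three analytic results. The first refines the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava.

\begin{proposition}[Kyng, Luh and Song \cite{KLS}]\label{prop:kls}
Let $u_i$ be vectors with $\|\sum_i u_iu_i^T\|\le1$ and $\|u_i\|^2\le\eta$, and let $t\in[0,1]$. Then $\|\sum_{i\in I}u_iu_i^T-t\sum_iu_iu_i^T\|\le2\sqrt\eta$ for some set $I$.
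\end{proposition}

\begin{proposition}[Tropp \cite{T}]\label{prop:tropp}
Let $X_i$ be independent positive semidefinite $n\times n$ matrices with $\|X_i\|\le R$ and $\|\sum\mathbb{E}X_i\|\le\mu$. For $0<\eta\le1$, we have $\Pr(\|\sum X_i\|\ge(1+\eta)\mu)\le n\exp(-\eta^2\mu/3R)$.
\end{proposition}

\begin{proposition}[Morris and Peres \cite{MP}, Theorem 1]\label{prop:mp}
Let $K$ be a finite irreducible Markov chain, not necessarily reversible, with $K(x,x)\ge1/2$ for all $x$ and stationary distribution $\pi$. Let $0<u\le1/2$, and suppose that $\sum_{x\in S,y\notin S}\pi(x)K(x,y)\ge\phi\,\pi(S)$ whenever $\pi(S)\le u$. Then $K^n(x,y)\le5\pi(y)/u$ for all $x,y$ and all $n\ge1+4\phi^{-2}\ln(u/\min\pi)$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here is the plan. We label the vertices at random by points of an affine space. Each line determines a subgraph, which Theorem \ref{thm:paths} decomposes into long paths, and paths coming from disjoint lines cannot meet. We attach the paths to a sparse set $Z$ and traverse them according to a schedule in which nearby lines are disjoint. The few remaining collisions are unlikely, and the following lemma removes them.

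\begin{lemma}\label{lem:tour}
Let $\Gamma$ be an eulerian digraph. Let $\WW$ be a family of directed walks, each having between $2$ and $w$ arcs and distinct inner vertices. If the members of $\WW$ through any given arc have total weight at most $100^{-w}$, then some eulerian tour of $\Gamma$ has no segment in $\WW$.
\end{lemma}

\begin{proof}
Number the arcs entering each vertex as $e_1,e_2,\dots$. Given a transition system $\sigma$, \emph{allow} $e_i$ to be followed by $\sigma(e_j)$ whenever $|i-j|\le2$. The event that all transitions of $W\in\WW$ are allowed is a union of at most $5^w$ atomic events, each having the weight of $W$ as its probability. Such an event involves an arc $e_i$ only if $W$ contains one of $e_{i-2},\dots,e_{i+2}$. So the events involving a given arc have total probability at most $5^{w+1}100^{-w}$. By Proposition \ref{prop:lll} with $\theta=1/(4w)$, we can choose $\sigma$ so that no member of $\WW$ is allowed.

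Now treat the vertices in turn. At each one, run first through the odd $i$ and then through the even $i$, and exchange the successors of $e_i$ and $e_{i+1}$ if these two arcs currently lie in different closed trails. Each exchange merges two trails. In the end all arcs at any vertex lie in the same trail, so we have an eulerian tour. Each successor has moved by at most two places, so all transitions of the tour are allowed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digraph}]
Let $\delta$ be the minimum outdegree, and let $\WW$ consist of the directed cycles of length at most $\ell$, with every choice of starting vertex. The last arc added in a random extension closes the walk with probability at most $1/\delta$. Hence the members through a given arc have total weight at most $\ell^2/\delta$, and Lemma \ref{lem:tour} applies.
\end{proof}

For the rest of this section, $G=(V,E)$ is as in Theorem \ref{thm:main} and $q\ge\max(13,5/\eps)$ is a fixed prime. Implied constants depend only on $q$, and $d\to\infty$. \emph{Points} and \emph{lines} are those of the affine space $\mathbb F_q^3$. We first build the schedule.

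\begin{claim}\label{cl:word}
There is a cyclic sequence of lines in which all lines occur equally often and any $q^2-q$ consecutive terms are pairwise disjoint.
\end{claim}

\begin{proof}
A \emph{round} is an ordering of the $q^2$ lines of one direction. Join two rounds if, for every point, the positions of its line in the two rounds differ by at most $q$. Rounds differing by an adjacent transposition are joined. Moreover, any two directions span a family of parallel planes, and listing the lines plane by plane gives two joined rounds with these directions. Thus the graph of rounds is connected.

Take a closed walk that uses each of its edges once in each sense. Invertible linear maps act on this graph and are transitive on directions, so the walk visits all directions equally often. Concatenate the rounds along the walk.
\end{proof}

A \emph{type} is a pair $(a,\chi)$ of a point $a$ and a \emph{colour} $\chi\in\{1,\dots,10q^2\}$. Cut the sequence of Claim \ref{cl:word} open, take one copy of it for every 5-tuple of types, and concatenate the copies cyclically. We call the terms \emph{line steps}, and write $B_i$ for the line of step $i$. A line step is \emph{idle} if its line contains the point of a type in the tuple of its copy. Every line has the same number $n_0>0$ of non-idle steps. In the middle of each copy insert $N$ consecutive \emph{short steps}, where $N$ is a constant to be chosen later.

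A \emph{window} is an interval of steps containing at most $q^2-q$ line steps. The lines of a window are disjoint. A window meets at most two copies, so it has at most $10$ idle steps, and it lies inside one copy if it contains a short step. Greedily give every line step two colours that do not occur in the tuple of its copy, so that no colour is given twice within a window. For each colour $\chi$, let $h(i,\chi)$ be a colour of step $i$ other than $\chi$.

Next we set aside a spanning tree, which will keep the tour connected. It may take half of the edges at some vertices, and the sparse graph $F$ below serves to account for this loss.

\begin{claim}\label{cl:tree}
There are a spanning tree $T_0$ of $G$ and a subgraph $F$ of $G\setminus T_0$ such that $e_F(S)=O(\sqrt d\,|S|)$ for all $S$, and $d_{T_0}(v)\le d_F(v)+o(d_G(v))$ for all $v$.
\end{claim}

\begin{proof}
Let $k=\lceil\sqrt d\rceil$. As long as some component has an edge-cut of size less than $2k$, delete that cut, and let $F_0$ consist of the deleted edges. A deletion that removes an edge inside $S$ refines the partition of $S$ by components, so $e_{F_0}(S)\le2k|S|$.

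Contract the final components. By Proposition \ref{prop:basic}(a), the result has an eulerian orientation that is balanced to within one at each original vertex. A spanning out-arborescence $T_1$ of it satisfies $d_{T_1}(v)\le(d_{F_0}(v)+3)/2$. With $F=F_0\setminus T_1$, this reads $d_{T_1}(v)\le d_F(v)+3$. Complete $T_1$ to $T_0$ by applying Proposition \ref{prop:tree} in each nontrivial component.
\end{proof}

Let $G_0=G\setminus T_0$, so that $d_{G_0}(v)\ge(1/2-o(1))d_G(v)$. Orient $G_0$ so that indegree and outdegree differ by at most one everywhere, and put
\[
b(v)=\Big\lfloor\frac{d_G(v)}d\Big\rfloor,\qquad
f(v)=\sum_{x\to v}\frac{b(x)}{d^+(x)},\qquad
g(v)=\sum_{y\to v}\frac{f(y)}{d^+(y)}.
\]
All terms of these sums are $\Theta(1/d)$, and both $f(v)$ and $g(v)$ are $\Theta(b(v))$.

We shall make several random choices, all analysed in the same way. Each time, we consider sums of independent terms in some interval $[0,\eta]$, whose mean is $O(\mu)$ for some $\mu=\Omega(\eta d^{1/4})$. Such a sum deviates from its mean by more than $d^{-1/20}\mu$ with probability $\exp(-\Omega(d^{3/20}))$, and it shares random trials with at most $\Delta(G)^{O(1)}$ of the other sums. By the local lemma there is an outcome with no such deviation. We call it \emph{typical}.

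Let $r=\lceil d^{1/4}\rceil$. Independently give every vertex a uniformly random type and a uniformly random \emph{side} in $\{1,2\}$, and put it in $Z$ with probability $1/r$. A \emph{class} is the set of vertices of $Z$ with a given type and side. A vertex falls in a given class with probability $p=1/(20q^5r)$. In a typical outcome the following hold for every vertex $v$, point $a$ and class $\kappa$.
\begin{itemize}
\item A proportion $(1+o(1))p$ of the neighbours of $v$, and of its out-neighbours, lie in $\kappa$.
\item In each of $G_0$ and $F$, the number of neighbours of $v$ with point $a$ is $q^{-3}$ times the degree of $v$, up to an error $o(d_G(v))$.
\item The vertices with point $a$ contribute $(1+o(1))q^{-3}f(v)$ to $f(v)$, and the vertices of $\kappa$ contribute $(1+o(1))pg(v)$ to $g(v)$.
\end{itemize}

Let $C$ be a large constant. For each vertex $x$ and class $\kappa$ independently, choose uniformly at random the following distinct arcs from $x$ to $\kappa$, which we call \emph{links}:
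\begin{itemize}
\item one \emph{parity link} and $b(x)$ \emph{spare links};
\item for each line $B$ through the point of $x$, \emph{first links for $B$}, numbered $1,\dots,b(x)+1$;
\item if $x\in Z$, a further $Crb(x)$ \emph{second links}.
\end{itemize}
There is room for this, as $x$ has $(1+o(1))pd^+(x)=\Omega(d^{3/4}b(x))$ arcs to $\kappa$. In a typical outcome, for every $z\in Z$, line $B$, class $\kappa$ and vertex $v\ne z$:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $z$ is the head of $O(rb(z))$ links, at least one of which is spare;
\item\label{L2} $z$ is the head of $(1+o(1))f(z)/(pq^2)$ first links $xz$ for $B$ with number at most $b(x)$, and of $o(rb(z))$ first links with tail in $Z$;
\item\label{L3} the sum of $f(y)/b(y)$ over second links $yz$ with $y\in\kappa$ is $(1+o(1))Crg(z)$;
\item\label{L4} only $o(rb(z))$ vertices send links other than second links to both $z$ and $v$.
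\end{enumerate}
The means in \ref{L1}--\ref{L3} follow from the three properties of the labelling, and the mean in \ref{L4} is $O(d_G(z)r^2/d^2)$.

Take a disjoint copy $Z^*=\{z^*:z\in Z\}$ of $Z$, and draw each spare link $xz$ as an edge $xz^*$. Call the components of the resulting graph on $V\cup Z^*$ \emph{clusters}. By \ref{L1} every cluster meets $V$, so some $T\subseteq T_0$ forms a spanning tree on the set of clusters. Root this tree. The \emph{lower end} of an edge of $T$ is its end in the child cluster. Each cluster contains the lower end of at most one edge.

For a line $B$, let $H_B$ be the following graph on the vertices whose points lie on $B$. An edge that is neither a link nor in $T$ goes to $H_B$ for the line $B$ through the points of its ends. If these points coincide, we use the line of a fixed direction. Then, whenever $x\notin Z$ has $d_{H_B}(x)\not\equiv b(x)\pmod 2$, we add to $H_B$ a parity link from $x$ to a class whose point is on $B$ and differs from that of $x$. Finally, define $b_B(x)\in\{b(x),b(x)+1\}$ by $b_B(x)\equiv d_{H_B}(x)\pmod2$. Note that $b_B=b$ outside $Z$.

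\begin{claim}\label{cl:slots}
Each $H_B$ decomposes into paths of length at least $(1-1/q)^3d/q^2$, exactly $b_B(x)$ of which end at $x$, for every $x$.
\end{claim}

\begin{proof}
Put $H=H_B$, $\beta=(q-1)/q^3$ and $D=(1-1/q)\beta d$. Each vertex $v$ meets $o(d_G(v))$ links. Hence $d_H(v)\ge(1/2-o(1))\beta d_G(v)\ge D/4$, and Claim \ref{cl:tree} gives $d_H(v)+d_{H\cap F}(v)\ge(1-o(1))\beta d\,b(v)$. Summing over $S\subseteq V(H)$ and using $e_F(S)=o(d)b(S)$, we get
\[
(1-o(1))\beta d\,b(S)\le\vol_H(S)+\partial_H(S).
\]
Since every $v$ has $o(d_H(v))$ neighbours in $Z$, we also have
\[
D|S\cap Z|\le4\vol_H(S\cap Z)\le4\partial_H(S)+o(\vol_H(S)).
\]
So $b_B$ satisfies \eqref{eq:demand}, and Theorem \ref{thm:paths} applies with $1/q$ in place of $\eps$.
\end{proof}

Number the path ends of $H_B$ at $x$ by $1,\dots,b_B(x)$. Each path $P$ of $H_B$ now chooses, independently and uniformly, a non-idle step $i$ with $B_i=B$, a type $(a,\chi)$ with $a\notin B$, and an order $x_1,x_2$ of its ends. For $s=1,2$, extend $P$ from $x_s$ along the first link for $B$ that bears the number of this end and leads to the class of type $(a,h(i,\chi))$ and side $s$. Its head $y_s$ is a \emph{helper} of $P$. We shall then extend from $y_s$, along a second link, to a vertex $z_s$ of type $(a,\chi)$ and side $s$. The result $z_1y_1Py_2z_2$ is a path, which we call a \emph{long piece of step $i$}.

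We say that $z\in Z$ is \emph{busy} at step $i$ if $i$ is a non-idle line step and $B_i$ avoids the point of $z$. Let $1/c=20q^2(q^3-q)n_0$ be the number of choices open to $P$, and put
\[
m(z)=\frac{c\,g(z)}{2pq^2}=\Theta(rb(z)).
\]

\begin{claim}\label{cl:long}
The long pieces can be chosen edge-disjoint so that the following holds. If $z$ is busy at step $i$, then $(2+o(1))m(z)$ long pieces of step $i$ end at $z$. For any $z,z'\in Z$, only $o(m(z))$ long pieces join $z$ to $z'$.
\end{claim}

\begin{proof}
Take a typical outcome of the choices of the paths. Fix a non-idle line step $i$, a type $(a,\chi)$ with $a\notin B_i$, and a side $s$. By \ref{L2}, each $y\in Z$ of type $(a,h(i,\chi))$ and side $s$ is a helper of $(1+o(1))cf(y)/(pq^2)$ paths that chose $i$ and $(a,\chi)$. In particular, at most $Crb(y)$ ends arrive at $y$ in total, if $C$ was chosen large enough in terms of $q$.

Independently for each $y$ and each class, map the ends at $y$ that need this class to the corresponding second links by a uniformly random injection. A given end gets a given link with probability $1/(Crb(y))$, and $y$ sends at most one end to any $z$. So if $z$ is busy at $i$, the number of pieces of step $i$ ending at $z$ is a sum of independent indicators. By \ref{L3}, its mean is $(2+o(1))m(z)$.

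For the last assertion, condition on the injections at the helpers on the side of $z$. By \ref{L1}, $O(m(z))$ pieces end at $z$. The number of them that reach $z'$ is then a sum of independent indicators, one for each helper on the other side, with mean $O(m(z)/r)$. Only $\Delta(G)^{O(1)}$ vertices $z'$ can occur for each $z$, so the local lemma applies as before.
\end{proof}

\begin{claim}\label{cl:short}
The edges outside the long pieces decompose into \emph{short pieces}, which are paths with at most five vertices and both ends in $Z$, such that:
\begin{enumerate}[label=(\alph*)]
\item the long and short pieces, viewed as edges, form an eulerian multigraph on $Z$;
\item $O(m(z))$ short pieces end at $z$, and only $o(m(z))$ of them contain any given vertex $v\ne z$.
\end{enumerate}
\end{claim}

\begin{proof}
Form a multigraph $G^*$ on $V\cup Z^*$ as follows. Keep the edges of $T$. Draw each long piece as $z_1^*z_2^*$, each unused second link $yz$ as $y^*z^*$, and each other unused link $xz$ as $xz^*$. Vertices of $V\setminus Z$ have even degree, and the degrees of $z$ and $z^*$ have the same parity. If both are odd, move the tail of one parity link from $z$ to $z^*$. Now $G^*$ is eulerian, since it contains $T$ and all spare links.

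By Proposition \ref{prop:basic}(b), we can split off each edge of $T$ with a spare link at its lower end and keep $G^*$ eulerian. After this, every edge at a vertex $x\in V$ leads to $Z^*$ and represents a path $xz$ or $xuz$ of $G$, which we call an \emph{arm} of $x$. In an arm $xuz$, the vertex $u$ is the lower end in the cluster of $z^*$. So every vertex is the middle of at most one arm of length two, and the far end of at most one.

Consequently an arm of $x$ meets at most two other arms of $x$ outside $x$. Forbid these pairs. Since $x$ has degree at least $8$, Proposition \ref{prop:jackson} gives an eulerian tour of $G^*$ avoiding them. Cutting it at its visits to $Z^*$ yields the long pieces together with paths of at most five vertices. This proves (a).

The first bound in (b) follows from \ref{L1}. By the remark on arms of length two, all but $O(1)$ of the short pieces that end at $z$ and contain $v$ have the form $zxv$, where $xz$ and $xv$ are arms of $x$. So \ref{L4} gives the second bound.
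\end{proof}

It remains to put the pieces in order.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Send each short piece to a copy whose tuple contains the types of all its vertices, and then to a random short step of that copy. If $N$ is large enough, then in a typical outcome at most $m(z)$ pieces of any short step end at $z$.

Orient the pieces by Proposition \ref{prop:basic}(a), grouping them by steps. Let $a_i^+(z)$ and $a_i^-(z)$ count the pieces of step $i$ leaving and entering $z$. These two numbers differ by at most one and have the same sum over $i$. They are at most $(1+o(1))m(z)$, with equality if $z$ is busy at $i$. As the number of steps is constant, there are integers $n_i(z)=(1+o(1))m(z)$ with
\[
n_i(z)>a_i^+(z)\qquad\text{and}\qquad n_{i+1}(z)=n_i(z)-a_i^+(z)+a_i^-(z)
\]
for all $i$, cyclically. Define a digraph $\Gamma$ on the pairs $(z,i)$. A piece of step $i$ from $z$ to $z'$ gives an arc from $(z,i)$ to $(z',i+1)$. In addition there are $n_i(z)-a_i^+(z)\ge1$ \emph{waiting arcs} from $(z,i)$ to $(z,i+1)$. They are called \emph{delays} if $z$ is busy at $i$. The vertex $(z,i)$ has indegree and outdegree $n_i(z)$, so $\Gamma$ is eulerian by Claim \ref{cl:short}(a). Every walk in $\Gamma$ traces a walk in $G$, and an eulerian tour traces an eulerian tour.

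Let $\WW$ consist of the walks of $\Gamma$ that run within a window and either contain two delays or do not trace a path. They have $O(1)$ arcs. To apply Lemma \ref{lem:tour}, it suffices to show that a random extension of any fixed arc, within a window, belongs to $\WW$ with probability $o(1)$.

Reveal the extension one arc at a time. Each new arc is a delay with probability $o(1)$. Call a vertex $v$ of $G$ \emph{exposed} if the walk visits some $(v,i)$ or uses a short piece containing $v$. There are $O(1)$ exposed vertices. Suppose that the new arc is attached at $z$. By Claims \ref{cl:long} and \ref{cl:short}(b), the probability that it exposes a previously exposed vertex other than $z$ is $o(1)$.

We check that, if this never happens, the walk traces a path. Its paths from Claim \ref{cl:slots} are disjoint, as they belong to disjoint lines. Its helpers are distinct, as they differ in colour or side. Every helper has the same point as some exposed vertex. So it is enough to show that no exposed vertex has its point on the line of a long piece of the walk, or has the colour of one of its helpers. Recall that the two ends of a long piece have the same type.
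\begin{itemize}
\item If the walk uses no short piece, then all exposed vertices have the same type $(a,\chi)$. For every long piece used, we have $a\notin B_i$ and $h(i,\chi)\ne\chi$.
\item Otherwise the walk stays within one copy, and all exposed types belong to its tuple. The lines and colours of the non-idle steps of that copy avoid these types.
\end{itemize}

Hence $\Gamma$ has an eulerian tour with no segment in $\WW$. Consider any edge of $G$. Starting with the piece that contains it, follow the tour through a window with exactly $q^2-q$ line steps. This traces a path. At most $10$ of these steps are idle and at most one is spent on a delay. By the two cases above, at most one further line step finds the tour at a vertex that is not busy. So the first piece is followed by at least $q^2-q-13$ long pieces, of total length at least
\[
(q^2-q-13)(1-1/q)^3d/q^2\ge(1-5/q)d\ge(1-\eps)d.
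\]
Thus every segment of length at most $(1-\eps)d$ that starts with the given edge is a path.
\end{proof}

\section{Proof of Theorem \ref{thm:paths}}\label{sec:paths}

We may assume that $\eps$ is small, and it suffices to obtain paths of length at least $L=\lceil(1-20\eps)D\rceil$. Implied constants now depend only on $\eps$, and $D\to\infty$. Put $h=D^{1/30}$ and $\Lambda=h^3=D^{1/10}$.

\subsection{Absorbing unused edges}

We first reduce the theorem to a packing problem. The exchange of edges in the next proof goes back to Lov\'asz \cite{L}. What matters here is that it never shortens a path.

\begin{lemma}\label{lem:absorb}
Let $H$ be a graph, and let $b(v)\equiv d_H(v)\pmod2$ be positive integers. Let $\PP$ be a collection of paths of length at least $L$ in $H$, and let $R$ be a subgraph edge-disjoint from $\PP$. Suppose that $b(S)\le d_\PP(S)+\partial_R(S)$ for all $S$. Then $H$ has a decomposition $\QQ$ into paths of length at least $L$ with $d_\QQ=b$.
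\end{lemma}

\begin{proof}
Consider a collection $\QQ$ of paths of length at least $L$, together with an orientation of all other edges, such that
\[
f(v):=d_\QQ(v)+d^-(v)-d^+(v)\ge1\qquad\text{for all }v.
\]
We claim that all arcs can be eliminated without changing $f$. Call $v$ \emph{empty} if $d_\QQ(v)=0$. It suffices to reduce the number of arcs, or to keep that number and reduce the number of empty vertices.

Choose an arc $x_0v$. If there is an empty vertex, choose it with $d_\QQ(x_0)>f(x_0)\ge1$; this is possible because $d_\QQ$ and $f$ have the same sum. At stage $i$ we have an arc $x_iv$, and we take a path $P$ having at $x_i$ an end that has not yet been moved. If $v\notin P$, we append $x_iv$ to $P$ and stop with one arc fewer.

If $v\in P$, let $x_{i+1}$ be the neighbour of $v$ on the branch of $P$ from $v$ to $x_i$. Replace $vx_{i+1}$ by $vx_i$ in $P$, and orient the released edge from $x_{i+1}$ to $v$. This moves an end of $P$ from $x_i$ to $x_{i+1}$, and it preserves $f$ and the length of $P$. The edges $vx_0,\dots,vx_{i-1}$ lie on branches whose ends were moved earlier, so $x_{i+1}\notin\{x_0,\dots,x_i\}$. If $x_{i+1}$ was empty at the outset, we stop with one empty vertex fewer. Otherwise it carries an end that has not been moved, and we continue. As the $x_i$ are distinct, the process stops, and the claim follows.

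By the max-flow min-cut theorem, some edges of $R$ can be oriented so that $d_\PP+d^--d^+\ge b$. Orient the remaining edges outside $\PP$ so that they are balanced to within one at each vertex. The resulting $f$ satisfies $f\ge b-1$ and $f\equiv d_H\equiv b\pmod 2$, so $f\ge b$. The claim gives a decomposition $\QQ$ with $d_\QQ\ge b$.

If $d_\QQ(v)\ge b(v)+2$ for some $v$, remove from $\QQ$ a path ending at $v$, orient it away from $v$, and apply the claim again. This lowers $d_\QQ(v)$ by two and changes no other value. Repeat until $d_\QQ=b$.
\end{proof}

\subsection{Collections in expanders}

A collection $\PP$ in a graph $J$ is \emph{rich} if its paths have length at least $L$ and
\[
(1+3\eps)\vol_J(S)\le D\,d_\PP(S)+D^{3/4}\partial_J(S)\qquad\text{for all }S\subseteq V(J).
\]
We find rich collections in two kinds of graphs. In a small expander we join disjoint paths supplied by Proposition \ref{prop:lovasz}. In a graph whose small sets expand, random trails hardly ever return. Small dense spots are also treated separately in \cite{MMPS}, where paths are likewise joined through a random sample of the vertices.

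\begin{lemma}\label{lem:small}
Let $J$ have $n$ vertices, $m\le e^\Lambda$ edges and minimum degree at least $D/12$. Suppose that $Dn\le2(1+8\eps)m$, and that $\partial(S)=\Omega(\vol(S)/\Lambda)$ whenever $\vol(S)\le m$. Then $J$ has a rich collection.
\end{lemma}

\begin{proof}
Fix a prime $k\ge\eps^{-2}$. Put each vertex independently in a set $U$ with probability $\eps$, and otherwise at a uniformly random point of the plane $\mathbb F_k^2$. With high probability, $V(J)$ and all neighbourhoods are split in the expected proportions, up to a factor $1\pm D^{-1/3}$.

We first show that $J[U]$ is likely to be an expander. Let $M$ be the normalized adjacency matrix of $J$, with top unit eigenvector $\xi$. By Cheeger's inequality its other eigenvalues are at most $1-\gamma$, for some $\gamma=\Theta(\Lambda^{-2})$. Let $\theta=\eps\gamma/4$, and let $M'$ be the part of the spectral decomposition of $M$ with eigenvalues in $(\theta,1-\gamma]$. Then
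\[
M\preceq\xi\xi^T+M'+\theta I\qquad\text{and}\qquad M'_{vv}\le\frac{(M^2)_{vv}}\theta\le\frac{12}{\theta D}.
\]
The principal submatrix $M'[U]$ has the same norm as $\sum_{v\in U}u_vu_v^T$, where the $u_v$ are the columns of $(M')^{1/2}$. By Proposition \ref{prop:tropp} with $\eta=\gamma/4$, this norm exceeds $\eps(1-3\gamma/4)$ with probability at most $n\exp(-\Omega(\gamma^3D))=o(1)$. Fix an outcome with all the above properties. The second eigenvalue of $M[U]$ is then at most $\eps(1-\gamma/2)$. The degrees in $J[U]$ are $(1\pm o(\gamma))\eps d_J(v)$, so by the Courant--Fischer theorem the normalized adjacency matrix of $J[U]$ has second eigenvalue at most $1-\gamma/3$. Therefore the lazy random walk $K$ on $J[U]$, with stationary distribution $\pi$, satisfies
\begin{equation}\label{eq:mix}
\pi(y)/2\le K^j(x,y)\le2\pi(y)\qquad\text{for all }j\ge t:=\lceil D^{0.31}\rceil.
\end{equation}

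For each line of $\mathbb F_k^2$, consider the edges whose ends lie at two distinct points of that line. They span at most $n/k$ vertices, and their number is between $(1-3\eps)m/k^2$ and $m/k^2$. Decompose them by Proposition \ref{prop:lovasz}, and cut further into paths and cycles of length at most $\lceil\eps D\rceil$, which we call \emph{parts}. The number of parts from one line is at most
\[
\frac n{2k}+\frac m{k^2\eps D}\le s:=\Big\lceil\frac{(1+9\eps)m}{kD}\Big\rceil.
\]
For each of $k$ directions, distribute the parts into $s$ groups, one line at a time. A group receives at most one part from each line, and longer parts go to groups of smaller current total length. The totals then never differ by more than $\lceil\eps D\rceil$. We obtain $ks$ groups, each consisting of at most $k$ vertex-disjoint parts of total length at least
\[
(1-3\eps)m/(ks)-\lceil\eps D\rceil\ge(1-14\eps)D.
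\]

Let $r=\lceil D^{3/4}\rceil$. Discard the parts of length at most $2r$. From each end of every other part, delete a uniformly random number of edges between $1$ and $r$; a cycle is regarded as having both ends at one of its vertices. All parts are now paths, and each group has lost $o(D)$ edges. A vertex $v$ lay on at most $d_J(v)$ parts and becomes an end of each with probability at most $2/r$. By Chernoff's bound and a union bound, we may assume that every $v$ is an end of $O(d_J(v)/r)$ parts.

Order and direct the parts of each group. To join the last vertex $x$ of one part to the first vertex $y$ of the next, choose uniformly random neighbours $x',y'\in U$ of $x,y$. Then run $K$ for $2t$ steps from $x'$, conditioned to end at $y'$. Choose all these \emph{connectors} independently. By \eqref{eq:mix} and reversibility, the law of each half of a connector is at most four times that of an unconditioned walk from $x'$ or $y'$.

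The expected number of halves starting at $u\in U$ is $O(d_{J[U]}(u)/r)$. By stationarity, each edge lies on $O(t/r)$ connectors in expectation. So a given connector shares an edge with another one with probability $O(t^2/r)=o(1)$. Also, a connector visits a given vertex of $U$ with probability $O(t/D)$. So it meets another connector of its group with probability $O(t^2/D)=o(1)$. In some outcome, all but $o(ks)$ groups are free of both defects. After shortening their connectors to paths, these groups give a collection $\PP$ of at least $(1+3\eps)m/D$ paths of length at least $L$, with $d_\PP(v)=O(d_J(v)/r)$.

If $\vol(S)\le m$, the inequality defining richness follows from expansion alone. Otherwise $D\,d_\PP(V(J)\setminus S)=O(D^{1/4}\Lambda)\partial(S)$, and it follows from $D\,d_\PP(V(J))\ge2(1+3\eps)m$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $J$ be a $\frac12\sqrt D$-edge-connected graph whose degrees lie between $D/12$ and $e^h$. Suppose that $\partial(S)=\Omega(\vol(S))$ whenever $\vol(S)\le e^{\Lambda/3}$. Then $J$ has a rich collection.
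\end{lemma}

\begin{proof}
Delete suitable edges of a spanning tree given by Proposition \ref{prop:tree}, so that all degrees become even. Each vertex $v$ loses $o(d_J(v))$ edges, so the expansion hypothesis survives. In particular every component has volume at least $2e^{\Lambda/4}$. Give each component an eulerian orientation.

Let $K_0$ be the forward or the backward random walk on a component, and let $K=(I+K_0)/2$. Apply Proposition \ref{prop:mp} with a constant $\phi>0$ and with $u$ equal to $\min(e^{\Lambda/4},e^{\phi^2(n-1)/4})$ divided by the volume of the component. For $\alpha=\phi^2/4$ this gives
\[
K^n(x,y)=O(e^h)\big(e^{-\alpha n}+e^{-\Lambda/4}\big).
\]
The binomial expansion of $K^{2s}$ shows that $K_0^s(x,y)\le(2s+1)K^{2s}(x,y)$. We also have $K_0^s(x,y)=O(1/D)$ for $s\ge1$.

For every directed cycle of length $t\le D/\eps^3$ and every starting vertex on it, consider the atomic event that a transition system follows the cycle from that vertex until it returns. In a random extension of an arc to a walk with $t$ arcs, one of the two sides has at least $(t-1)/2$ arcs. So the events of length $t$ involving a given arc have total probability at most
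\[
p_t=t\cdot\min\big\{O(1/D),\ O(te^h)(e^{-\alpha t}+e^{-\Lambda/4})\big\}.
\]
Let $\theta=h^{2.5}/D$. In the sum $\sum_tp_te^{4\theta t}$, the terms with $t\le h^{1.1}$ contribute $O(h^{2.2}/D)$. The others contribute at most
\[
D^{O(1)}e^h\big(e^{-\alpha h^{1.1}/2}+e^{O(h^{2.5})-h^3/4}\big)=o(1/D).
\]
Proposition \ref{prop:lll} therefore gives a decomposition into closed trails, all longer than $D/\eps^3$, whose segments of length $L$ are paths.

A \emph{position} is a visit of one of these trails to a vertex; positions are numbered cyclically along each trail. Mark each position independently with probability $\eps/L$. Call $s$ a \emph{start} if, for some integer $0\le j<\eps^{-2}$, the position $s-jL$ is marked and none of $s-jL+1,\dots,s+L$ is. Two starts at distance less than $L$ would have the same last mark, which is impossible. Hence the segments from $s$ to $s+L$, over all starts $s$, form a collection $\PP$.

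A position is a start with probability $O(1/L)$, and with probability at least
\[
\frac\eps L\sum_{0\le j<\eps^{-2}}(1-\eps)^{j+1}\ge\frac{1-2\eps}L.
\]
So $\mathbb E\,d_\PP(v)\ge(1+4\eps)d_J(v)/D$ for all $v$. The same bound holds for the mean of
\[
f(v)=\sum_{u\in N_J(v)}\frac{d_\PP(u)}{d_J(u)}.
\]
Cut the trails into blocks of between $L$ and $2L$ positions. A block contains at most four path ends, so it contributes $O(1)$ to each of $d_\PP(v)$ and $Df(v)$. The blocks fall into $O(1)$ families, within each of which the contributions are independent. Applying Chernoff's bound in each family, we see that
\[
Df(v)\ge(1+3\eps)d_J(v)\qquad\text{and}\qquad d_\PP(v)\le d_J(v)/\sqrt D,
\]
except with probability $\exp(-\Omega(\sqrt D))$. These events have dependency degree $e^{O(h)}$, so the local lemma makes both inequalities hold at all vertices. The second gives $f(S)\le d_\PP(S)+\partial(S)/\sqrt D$, and then the first shows that $\PP$ is rich.
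\end{proof}

\subsection{Finding the expanders}

We now reserve a sparse subgraph that takes a fixed share of every cut, and extract expanders from the rest. The extraction minimizes a cut ratio with a small size penalty, in the spirit of Koml\'os and Szemer\'edi \cite{KS}.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Without a subscript, $\vol$ and $\partial$ refer to $H$. Let $k=\lceil4/\eps\rceil$ and $\rho=\eps2^{-k}/6$. We first find a subgraph $R$ such that
\begin{equation}\label{eq:R}
\partial_R(S)\ge\rho\,\partial(S)/3\qquad\text{and}\qquad2e_R(S)\le\rho\vol(S)\qquad\text{for all }S.
\end{equation}
Let $A$ be the Laplacian of $H$ and $A^+$ its pseudoinverse. For an edge $e=xy$, put $u_e=(A^+)^{1/2}(\mathbf 1_x-\mathbf 1_y)$, so that $\sum_eu_eu_e^T\preceq I$. Let $F$ consist of the edges with $\|u_e\|^2>D^{-1/2}$. The vectors of the edges inside $S$ span a space of dimension at most $|S|$, so taking traces gives $e_F(S)\le\sqrt D|S|$. Apply Proposition \ref{prop:kls} to the other edges with $t=\rho/2$, and evaluate the quadratic forms at $A^{1/2}\mathbf 1_S$. We obtain $R_0\subseteq H\setminus F$ with
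\[
\big|\partial_{R_0}(S)-\tfrac\rho2\,\partial_{H\setminus F}(S)\big|\le2D^{-1/4}\partial(S)\qquad\text{for all }S.
\]
In particular $d_{R_0}(v)\le(\rho/2+o(1))d_H(v)$. Thus $R=R_0\cup F$ satisfies \eqref{eq:R}.

Let $H'=H\setminus R$. For a nonempty set $S$, define $c(S)=\vol(S)-2e_{H'}(S)$ and
\[
g(S)=\min\Big\{1,\frac{\ln\vol(S)}\Lambda\Big\},\qquad
\psi(S)=\frac{c(S)-\sqrt D}{\vol(S)}+\rho\,(1+g(S)).
\]
By \eqref{eq:R},
\begin{equation}\label{eq:psi}
\frac{\partial(S)}{\vol(S)}\le\frac{c(S)}{\vol(S)}\le\psi(S)\le\frac{\partial(S)}{\vol(S)}+3\rho.
\end{equation}
Choose $Y_1,Y_2,\dots$ successively, each minimizing $\psi$ among the nonempty sets of vertices not yet taken, for as long as this minimum is at most $\eps$. The values $\psi_i=\psi(Y_i)$ are nondecreasing. Put $J_i=H'[Y_i]$.

We show that each $J=J_i$ has a rich collection. Let $Y=Y_i$ be partitioned into nonempty sets $S$ and $S'$. Then $c(S)+c(S')=c(Y)+2\partial_J(S)$. By minimality, $\psi(S)\vol(S)+\psi(S')\vol(S')\ge\psi(Y)\vol(Y)$. Since $g(S')\le g(Y)$, it follows that
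\begin{equation}\label{eq:exp}
2\partial_J(S)\ge\sqrt D+\rho\,(g(Y)-g(S))\vol(S).
\end{equation}
Also, $\psi-c/\vol$ increases with the volume, so $c(S')/\vol(S')\ge c(Y)/\vol(Y)$. Since $\vol(S)-\vol_J(S)=c(Y)-c(S')+\partial_J(S)$, we get
\begin{equation}\label{eq:loss}
\vol(S)-\vol_J(S)\le\psi_i\vol(S)+\partial_J(S).
\end{equation}
This also holds for $S=\emptyset$ and $S=Y$. For $S=\{v\}$ it gives $d_J(v)\ge d_H(v)/3\ge D/12$.

Suppose first that $\vol(Y)\le e^\Lambda$. Applying \eqref{eq:exp} to the side of smaller volume in $H$ gives the expansion required in Lemma \ref{lem:small}. By \eqref{eq:demand} and \eqref{eq:psi}, we have $D|Y|\le(1+6\eps)\vol(Y)\le(1+8\eps)\vol_J(Y)$. So that lemma applies. Suppose next that $\vol(Y)>e^\Lambda$. Then $g(Y)=1$, while $g(S)\le1/2$ whenever $\vol_J(S)\le e^{\Lambda/3}$. So \eqref{eq:exp} gives both the connectivity and the expansion required in Lemma \ref{lem:large}. Let $\PP$ be the union of the rich collections obtained in this way.

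Now let $S\subseteq V(H)$ be arbitrary. Put $S_i=S\cap Y_i$ and $X=S\setminus\bigcup_iY_i$, and note that $\sum_i\partial_{J_i}(S_i)\le\partial(S)$. For $\tau\in\{\eps/2,\eps/4,\dots,\eps/2^k\}$, let $X_\tau\supseteq X$ be obtained from $S$ by removing all $Y_i$ with $\psi_i\le\tau$. If $X_\tau$ is nonempty, then $\psi(X_\tau)>\tau\ge6\rho$. Hence \eqref{eq:psi} and \eqref{eq:loss} give
\begin{align*}
\frac\tau2\vol(X)\le\partial(X_\tau)&\le\partial(S)+\sum_{\psi_i\le\tau}\big(\vol(S_i)-\vol_{J_i}(S_i)\big)\\
&\le2\partial(S)+\sum_{\psi_i\le\tau}\psi_i\vol(S_i).
\end{align*}
Multiply by $2/\tau$ and average over the $k$ values of $\tau$. As $\sum_{\tau\ge\psi_i}2\psi_i/\tau\le4$ for every $i$, we obtain $\vol(X)\le\eps\sum_i\vol(S_i)+O(\partial(S))$. Together with \eqref{eq:demand}, \eqref{eq:loss} and richness, this yields
\begin{align*}
D\,b(S)&\le(1+\eps)\sum_i\vol(S_i)+O(\partial(S))\\
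&\le(1+3\eps)\sum_i\vol_{J_i}(S_i)+O(\partial(S))\\
&\le D\,d_\PP(S)+O(D^{3/4})\,\partial(S).
\end{align*}
By \eqref{eq:R} we conclude that $b(S)\le d_\PP(S)+\partial_R(S)$, and Lemma \ref{lem:absorb} finishes the proof.
\end{proof}

\end{document}
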